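\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1.3in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\lam}{\lambda}
\newcommand{\Lam}{\Lambda}
\newcommand{\even}{\mathsf{e}}
\newcommand{\odd}{\mathsf{o}}
\newcommand{\Ciso}{C_{\mathrm{iso}}}
\newcommand{\ov}[1]{\overline{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\title{A Peierls Argument for the Hard-Core Model Beyond Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cannon, Helmuth and Perkins used Pirogov--Sinai theory to prove phase coexistence for the hard-core model at large activity on one-ended bipartite transitive graphs with a bounded cycle basis. We give a short direct proof with an explicit threshold. The polymer model, the cluster expansion and the induction over contours are replaced by one estimate, which follows from the FKG inequality by adding vertices in a random order. The same estimate gives their other two coexistence theorems, including the phase diagram on graphs with no symmetry between the two sides.
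\end{abstract}

\section{Introduction}

Peierls' argument for the Ising model~\cite{Peierls} erases a contour by flipping the spins it encloses. The hard-core model has no spin flip. On $\Z^d$, Dobrushin~\cite{Dobrushin} used a translation by one step instead. Other transitive graphs need not have such a map: on the hexagonal lattice, every automorphism that exchanges the two sides moves some vertices arbitrarily far.

Cannon, Helmuth and Perkins~\cite{CHP} overcame this by extending Pirogov--Sinai theory to graphs with a bounded cycle basis. They encode independent sets by nested families of contours, pass to a polymer model, and bound its weights by an induction that uses a cluster expansion at each step. We show that the monotonicity of the model makes these steps unnecessary for their coexistence theorems.

\subsection{The Hard-Core Model: Background and Main Results}

Throughout, $G=(V,E)$ is an infinite connected bipartite graph with degrees at most $\Delta$ and parity classes $V_\even$ and $V_\odd$. A vertex $v$ has activity $\lam_v>0$, equal to $\lam_\even$ or $\lam_\odd$ according to its class. We write $\lam$ when the two agree. For finite $W\subset V$ and an independent set $I\subset W$, let
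\[
\mu_W(I)=\frac{1}{Z(W)}\prod_{v\in I}\lam_v ,
\]
where the partition function $Z(W)$ is the normalizing constant. A \emph{Gibbs measure} is a law on independent sets $I$ of $G$ such that, for each finite $W$, the conditional law of $I\cap W$ given $I\setminus W$ is $\mu_{W'}$. Here $W'$ is the set of vertices of $W$ with no neighbor in $I\setminus W$. \emph{Phase coexistence} means that there is more than one Gibbs measure.

The graph is \emph{one-ended} if deleting any finite set of vertices leaves exactly one infinite component. A \emph{$D$-bounded cycle basis}, where $D\ge1$, is a family of cycles with two properties: every cycle of $G$ is a finite sum mod $2$ of members of the family, and each edge shares a member with at most $D$ other edges. Our main result is a new proof of~\cite[Theorem~1.1]{CHP}.

\begin{theorem}\label{thm:transitive}
Let $G$ be vertex transitive and one-ended, with a $D$-bounded cycle basis. Then there is phase coexistence for every $\lam\ge(16D^2)^\Delta$.
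\end{theorem}

An automorphism $\pi$ is \emph{matched} if the pairs $\{v,\pi(v)\}$, $v\in V_\even$, form a perfect matching of $G$. Let $\partial A$ denote the edge boundary of $A\subset V$. A few more lines give~\cite[Theorem~1.2]{CHP}.

\begin{theorem}\label{thm:matched}
Let $G$ be one-ended, with a matched automorphism and a $D$-bounded cycle basis. Assume that, for some $\Ciso>0$,
\begin{equation}\label{eq:iso}
|\partial A|\ge \Ciso\log(|A|+1)\qquad\text{for all finite }A\subset V.
\end{equation}
Then there is phase coexistence for every $\lam\ge(8D^2\exp(1/\Ciso))^\Delta$.
\end{theorem}

Next, suppose only that $G$ is \emph{transitive within each class}, meaning that any two vertices of the same parity are related by an automorphism. Let $\Delta_\even,\Delta_\odd$ be the two degrees. With $B_n(v)$ the ball of radius $n$ and $E(W)$ the set of edges inside $W$, the \emph{free energy} is
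\[
f_G(\lam_\even,\lam_\odd)=\lim_{n\to\infty}\frac{\log Z(B_n(v))}{|E(B_n(v))|}.
\]

\begin{theorem}\label{thm:biregular}
Let $G$ be transitive within each class and one-ended, with polynomial volume growth and a $D$-bounded cycle basis. Then $f_G$ exists for all activities and does not depend on $v$. For each $\lam_\even\ge(32D^2)^\Delta$ there is a $\lam_{\odd,c}\in(0,\infty)$ with the following properties.
\begin{enumerate}
\item If $\lam_\odd\ne\lam_{\odd,c}$, the Gibbs measure is unique and $f_G$ is continuously differentiable near $(\lam_\even,\lam_\odd)$.
\item At $(\lam_\even,\lam_{\odd,c})$ there is phase coexistence and $f_G$ is not differentiable.
\item $\log\lam_{\odd,c}=\frac{\Delta_\odd}{\Delta_\even}\log\lam_\even+O(\Delta D^2\lam_\even^{-1/\Delta})$, with an absolute implied constant.
\end{enumerate}
\end{theorem}

This contains~\cite[Theorem~1.3]{CHP}, in which $\lam_\odd$ is restricted to lie within a factor of two of $\lam_\even^{\Delta_\odd/\Delta_\even}$. By item~3, $\lam_{\odd,c}$ is in that window once $\lam_\even$ is large in terms of $D$ and $\Delta$.

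We use the cycle basis and one-endedness only to count cutsets. Known results on percolation therefore give an extension of Theorem~\ref{thm:transitive}, with a threshold depending on $G$.

\begin{cor}\label{cor:all}
On every bipartite vertex transitive graph of superlinear volume growth there is phase coexistence for all sufficiently large $\lam$.
\end{cor}

Our method produces no convergent expansion. It therefore gives neither the algorithms of~\cite[Theorem~1.4]{CHP} nor the series for $\log\lam_{\odd,c}$ found there.

\subsection{Context and Related Work}

The closest earlier work is~\cite{CHP}, which contains the only previous proofs of its coexistence theorems that we know of. Hadas and Peled~\cite{HP} prove long-range order on finite regular bipartite graphs under expansion hypotheses by entropy methods, and pass to $\Z^d$ by reflection positivity. Narang~\cite{Narang} gives algorithms for finite transitive bipartite graphs using cluster expansions.

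Several of our ingredients are borrowed. The count of cutsets is due to Babson and Benjamini~\cite{BB} and Tim\'ar~\cite{Timar07,Timar13}, and the degree counts in Section~\ref{sec:weights} also appear in~\cite{CHP}. Summing out one side of the graph is a standard device, used for instance in~\cite{JKP}. For the monotonicity of the model, and the link between uniqueness and differentiability, see van den Berg and Steif~\cite{vdBS}. The connectedness argument that locates $\lam_{\odd,c}$ is of the forbidden gap type~\cite{KS,BK}.

Writing a free energy as a telescoping sum is the sequential cavity method of Gamarnik and Katz~\cite{GK}; see~\cite{ABMP} for its use in the non-uniqueness region. Averaging over a random order goes back to Kieffer~\cite{Kieffer} and has been applied to Gibbs measures in~\cite{Alpeev,AP,Briceno}. Our function $\phi$ is the Shapley value of a convex game, and the inequalities~\eqref{eq:upper} and~\eqref{eq:lower} amount to Shapley's theorem that this value lies in the core~\cite{Shapley}. What we believe to be new is the surface error term in Proposition~\ref{prop:volume} and its use in a Peierls argument.

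\subsection{Proof Ideas and Outline of Paper}

To bound the probability of a contour around a region $A$, one compares the partition functions of $A$ with odd and with even boundary conditions. After normalization, they must agree up to a factor $C^{|\partial A|}$ with $C$ independent of $\lam$.

We identify the volume term directly. Add the vertices of one class in a random order, and let $\phi(v)$ be the expected increase of the logarithm of the normalized partition function when $v$ is added. By monotonicity, this logarithm for a finite set is the sum of $\phi$ over the set, up to the cost of forcing its boundary to be vacant. The cost is at most $-\log(1-p)$ per vertex, where $p$ is the occupation probability under the least favorable boundary condition.

Transitivity is then used twice. It makes $\phi$ constant, so the volume terms cancel. It also makes $p$ constant, and since two neighbors cannot both be occupied, $p\le\frac12$. Hence $C=2$ works at every activity, and no induction is needed.

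Section~\ref{sec:prelim} contains the counting and monotonicity lemmas, and Section~\ref{sec:peierls} proves the Peierls estimate. Theorem~\ref{thm:transitive} is deduced in Section~\ref{sec:coex}, and its proof quotes nothing beyond the FKG inequality. Section~\ref{sec:diagram} is needed only for Theorem~\ref{thm:biregular}. Every definition and lemma has a counterpart with even and odd exchanged, which we use freely.

\section{Preliminaries}\label{sec:prelim}

\subsection{Graph Notation and Terminology}

For $S\subset V$, let $N(S)$ be the set of neighbors of vertices of $S$, and put
\[
\ov S=S\cup N(S),\qquad \partial_2S=N(N(S))\setminus S.
\]
A set is \emph{one-sided} if it is contained in a parity class.

A \emph{droplet} is a finite nonempty connected set $A$ whose complement has no finite component. It is \emph{odd} if $N(A\cap V_\odd)\subset A$, that is, if every edge of $\partial A$ has its even endpoint in $A$. The \emph{filling} $\widehat C$ of a finite connected set $C$ is the union of $C$ and the finite components of its complement. It is a droplet, it satisfies $\partial\widehat C\subset\partial C$, and it lies in every droplet that contains $C$. Filling the balls of even radius about an even vertex gives odd droplets $W_n\uparrow V$.

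\subsection{Cycle Bases and Cutsets}

We say that $G$ has \emph{cutset constant} $K\ge1$ if, for all $v$ and $n$, at most $K^n$ droplets $A\ni v$ have $|\partial A|=n$.

\begin{lemma}\label{lem:count}
Let $G$ be one-ended with a $D$-bounded cycle basis. If $G$ is transitive within each class, it has cutset constant $2D^2$. If $G$ satisfies~\eqref{eq:iso}, it has cutset constant $D^2\exp(1/\Ciso)$.
\end{lemma}

\begin{proof}
Let $H$ be the graph on $E$ in which two edges are adjacent if they lie on a common basis cycle. Its degrees are at most $D$. We claim that $\partial A$ is connected in $H$ for every droplet $A$. If not, write $\partial A=F_1\sqcup F_2$, with both parts nonempty and no basis cycle meeting both. Every cycle crosses $\partial A$ an even number of times. So every basis cycle, and hence every cycle, has an even number of edges in $F_1$. But $A$ and $V\setminus A$ are both connected, so some cycle meets $\partial A$ in exactly one edge of $F_1$ and one of $F_2$. This proves the claim.

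A connected $n$-element set in $H$ is the range of a walk with $2(n-1)$ steps from any of its elements. So at most $D^{2(n-1)}$ such sets contain a given edge of $G$. A droplet $A\ni v$ is determined by $\partial A$, and it remains to locate one edge of $\partial A$ when $|\partial A|=n$.

If $G$ is transitive within each class, $v$ is the midpoint of arbitrarily long geodesics. By compactness there is a bi-infinite geodesic through $v$, which we fix. Each half of it contains an edge of $\partial A$. These two edges are joined by a chain of fewer than $n$ basis cycles, each of diameter at most $D$. Hence $\partial A$ contains one of the first $Dn$ edges of the positive half, and $Dn\cdot D^{2(n-1)}\le(2D^2)^n$.

Under~\eqref{eq:iso}, fix an infinite self-avoiding path from $v$. One of its first $|A|\le\exp(n/\Ciso)$ edges is in $\partial A$.
\end{proof}

\subsection{Boundary Conditions and Monotonicity}

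For a finite one-sided set $S$ and $X\subset S$, define
\[
w(X)=\prod_{v\in X}\lam_v\prod_{u\in N(X)}\frac1{1+\lam_u},\qquad
\Xi(S)=\sum_{X\subset S}w(X),\qquad \nu_S(X)=\frac{w(X)}{\Xi(S)} .
\]
Let $T\supset N(S)$ be a finite subset of the opposite class. Summing over $I\cap T$ shows that $I\cap S$ has law $\nu_S$ under $\mu_{S\cup T}$, and that
\begin{equation}\label{eq:ZXi}
Z(S\cup T)=\Xi(S)\prod_{u\in T}(1+\lam_u).
\end{equation}

The FKG inequality~\cite{FKG} concerns a positive probability measure $\nu$ on the subsets of a finite set. It says that if $\nu(X\cup Y)\nu(X\cap Y)\ge\nu(X)\nu(Y)$ for all $X,Y$, then increasing functions are nonnegatively correlated.

\begin{lemma}\label{lem:mono}
Let $S$ be one-sided and let $W\supset\ov S$ be finite. The law of $I\cap S$ under $\mu_W$ stochastically dominates $\nu_S$. In particular, $\nu_{S'}$ dominates $\nu_S$ for finite one-sided $S'\supset S$.
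\end{lemma}

\begin{proof}
Say $S\subset V_\odd$. Under $\mu_W$, the probability that $I\cap V_\odd=X$ is proportional to $\lam_\odd^{|X|}(1+\lam_\even)^{-|N(X)\cap W|}$. Since $N(X\cup Y)=N(X)\cup N(Y)$ and $N(X\cap Y)\subset N(X)\cap N(Y)$, the FKG inequality applies. Conditioning on the decreasing event $X\subset S$ therefore lowers the law, and the conditioned law is $\nu_S$.
\end{proof}

Taking the supremum over finite one-sided sets, define
\[
p(v)=\sup_{S\ni v}\nu_S(v\in X)\le\frac{\lam_v}{1+\lam_v}.
\]
By Lemma~\ref{lem:mono}, $p(v)\le\liminf_{W\uparrow V}\mu_W(v\in I)$ for every $v$. Adjacent vertices are never both occupied, so
\begin{equation}\label{eq:half}
p(u)+p(v)\le1\qquad\text{for }\{u,v\}\in E.
\end{equation}

The lemma also shows that $\nu_\Lam$ converges as $\Lam\uparrow V_\odd$, to a limit that does not depend on the sequence. Given $X=I\cap V_\odd$, the even vertices outside $N(X)$ are occupied independently with probability $\lam_\even/(1+\lam_\even)$. So along odd droplets $W_n\uparrow V$ the measures $\mu_{W_n}$ converge to a Gibbs measure $\mu^\even$. It is invariant under parity-preserving automorphisms, and $\mu^\even(v\in I)=p(v)$ for odd $v$. Even droplets give $\mu^\odd$ in the same way.

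\section{The Peierls Estimate}\label{sec:peierls}

\subsection{Volume and Surface Terms}

The next proposition is the heart of the proof. It needs no symmetry and holds at all activities. We write $\phi(S)=\sum_{v\in S}\phi(v)$.

\begin{prop}\label{prop:volume}
There is a function $\phi$ on $V$, invariant under all automorphisms that preserve the activities, such that $0\le\phi(v)\le-\log(1-p(v))$ and, for every finite one-sided $S$,
\[
\phi(S)+\sum_{u\in\partial_2S}\log(1-p(u))\;\le\;\log\Xi(S)\;\le\;\phi(S).
\]
\end{prop}

\begin{proof}
For a finite subset $R\not\ni v$ of the class of $v$, let
\[
g_v(R)=\log\frac{\Xi(R\cup\{v\})}{\Xi(R)}=-\log\nu_{R\cup\{v\}}(v\notin X).
\]
This lies between $0$ and $-\log(1-p(v))$, and it is increasing in $R$ by Lemma~\ref{lem:mono}. Give the vertices independent uniform labels in $[0,1]$, and let $P_v$ be the set of vertices with a smaller label than $v$. Define
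\[
\phi(v)=\sup_\Lam\ \E\,g_v(\Lam\cap P_v),
\]
where $\Lam$ ranges over finite subsets of the class of $v$. The supremum is an increasing limit, and $\phi$ has the stated invariance and bounds.

Adding the vertices of $S$ in order of their labels gives
\begin{equation}\label{eq:upper}
\log\Xi(S)=\sum_{v\in S}\E\,g_v(S\cap P_v)\le\phi(S).
\end{equation}
For the lower bound, take a finite one-sided $\Lam\supset S\cup\partial_2S$ and put $R=\Lam\setminus S$. Adding the vertices of $S$ to $R$ in the same order gives
\begin{equation}\label{eq:lower}
\log\frac{\Xi(\Lam)}{\Xi(R)}=\sum_{v\in S}\E\,g_v\bigl(R\cup(S\cap P_v)\bigr)\ge\sum_{v\in S}\E\,g_v(\Lam\cap P_v).
\end{equation}
Now delete the vertices of $\partial_2S$ from $\Lam$ one at a time. Deleting $u$ multiplies $\Xi$ by at least $1-p(u)$. The remaining sets $S$ and $R\setminus\partial_2S$ have no common neighbor, so $\Xi$ factorizes:
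\[
\Xi(\Lam)\prod_{u\in\partial_2S}(1-p(u))\le\Xi(S)\,\Xi(R\setminus\partial_2S)\le\Xi(S)\,\Xi(R).
\]
Combine this with~\eqref{eq:lower} and let $\Lam$ increase to the whole class.
\end{proof}

\subsection{Contour Weights}\label{sec:weights}

For an odd droplet $A$, put
\[
S=A\cap V_\odd,\qquad T=A\cap V_\even,\qquad T^\circ=\{u\in T: N(u)\subset S\}.
\]
The \emph{weight} of $A$ is the $\mu_A$-probability that no endpoint of $\partial A$ is occupied:
\[
q(A)=\frac{Z(S\cup T^\circ)}{Z(S\cup T)}=\frac{(1+\lam_\odd)^{|S|}\,\Xi(T^\circ)}{(1+\lam_\even)^{|T|}\,\Xi(S)}.
\]
Here we used~\eqref{eq:ZXi} twice, as $N(T^\circ)\subset S$ and $N(S)\subset T$. Every vertex of $\partial_2S$ is the outer endpoint of an edge of $\partial A$. So, \emph{if $p\le\frac12$ on $V_\odd$}, Proposition~\ref{prop:volume} gives
\begin{equation}\label{eq:q}
q(A)\le 2^{|\partial A|}\,\frac{(1+\lam_\odd)^{|S|}}{(1+\lam_\even)^{|T|}}\,\exp\bigl(\phi(T^\circ)-\phi(S)\bigr).
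\end{equation}

\begin{lemma}\label{lem:weight}
Let $\lam_\even=\lam_\odd=\lam$. If $G$ is vertex transitive or has a matched automorphism, every odd droplet satisfies $q(A)\le\bigl(2(1+\lam)^{-1/\Delta}\bigr)^{|\partial A|}$.
\end{lemma}

\begin{proof}
By~\eqref{eq:q} it suffices to check that
\[
p\le\tfrac12,\qquad \phi(T^\circ)\le\phi(S),\qquad |T|-|S|\ge|\partial A|/\Delta.
\]
If $G$ is transitive of degree $\Delta$, then $p$ and $\phi$ are constant, and $p\le\frac12$ by~\eqref{eq:half}. Counting the edges inside $A$ gives $\Delta|T^\circ|\le\Delta|S|=\Delta|T|-|\partial A|$, which proves the other two inequalities.

If $\pi$ is a matched automorphism, it preserves $p$, $\phi$ and degrees. Applying~\eqref{eq:half} to the matching edges gives $p\le\frac12$. Moreover $\pi(T^\circ)\subset S\subset\pi(T)$. The first inclusion gives $\phi(T^\circ)\le\phi(S)$, and the second gives
\[
|\partial A|=\sum_{u\in T}\deg u-\sum_{v\in S}\deg v=\sum_{v\in\pi(T)\setminus S}\deg v\le\Delta(|T|-|S|).\qedhere
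\]
\end{proof}

\subsection{The Union Bound}

Let $X=I\cap V_\odd$. For $v\in\ov X$, let $C_v$ be the component of $v$ in the subgraph induced by $\ov X$.

\begin{lemma}\label{lem:union}
Suppose $G$ has cutset constant $K$ and, for some $\delta\le\frac14$, every odd droplet satisfies $q(A)\le(\delta/K)^{|\partial A|}$. Then for odd $v$ and even $u$,
\[
\mu^\even(v\in I)\le\frac{4\delta}3\le\frac13,\qquad \mu^\even(u\in I)\ge\frac23\cdot\frac{\lam_\even}{1+\lam_\even}.
\]
\end{lemma}

\begin{proof}
Sample $I$ from $\mu_W$, where $W$ is an odd droplet, and let $v$ be any vertex. Suppose $v\in\ov X$. An edge leaving $C_v$ goes from an even vertex of $N(X)$ to an odd vertex outside $X$, and both are vacant. Hence $\widehat C_v$ is an odd droplet, contained in $W$, and all endpoints of its boundary edges are vacant.

Fix an odd droplet $A\subset W$. Given that the outer endpoints of $\partial A$ are vacant, $I\cap A$ has law $\mu_A$. Therefore
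\begin{equation}\label{eq:peierls}
\mu_W\bigl(v\in\ov X,\ \widehat C_v=A\bigr)\le q(A).
\end{equation}
Summing over $A\ni v$ and letting $W\uparrow V$ yields $\mu^\even(v\in\ov X)\le\sum_{n\ge1}\delta^n\le4\delta/3$. For odd $v$ this is the first claim. The second follows from $\mu^\even(u\in I)=\frac{\lam_\even}{1+\lam_\even}\,\mu^\even(u\notin\ov X)$.
\end{proof}

\section{Applications}

\subsection{Phase Coexistence}\label{sec:coex}

\begin{proof}[Proof of Theorems~\ref{thm:transitive} and~\ref{thm:matched}]
Let $K$ be the cutset constant from Lemma~\ref{lem:count}. In both theorems $\lam\ge(8K)^\Delta$, so Lemma~\ref{lem:weight} gives the hypothesis of Lemma~\ref{lem:union} with $\delta=\frac14$. The same holds with the parities exchanged, using $\pi^{-1}$ in the matched case. Since $\lam>1$, every even vertex $u$ satisfies
\[
\mu^\even(u\in I)>\tfrac13\ge\mu^\odd(u\in I).
\]
Thus $\mu^\even\ne\mu^\odd$.
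\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
Bond percolation on a transitive graph of superlinear growth has $p_c<1$~\cite{DCGRSY}. Easo, Severo and Tassion~\cite{EST} proved that, on a transitive graph with $p_c<1$, there is a $K<\infty$ such that at most $K^n$ minimal edge cutsets of size $n$ separate a given vertex from infinity. The boundary of a droplet containing the vertex is such a cutset, and it determines the droplet. So $G$ has cutset constant $K$, and the preceding proof applies for $\lam\ge(8K)^\Delta$.
\end{proof}

\subsection{Phase Diagram}\label{sec:diagram}

Assume the hypotheses of Theorem~\ref{thm:biregular}, and let $K=2D^2$. The functions $p$ and $\phi$ are constant on each class, with values $p_\even,p_\odd$ and $\phi_\even,\phi_\odd$. Set
\[
y_\even=(1+\lam_\even)^{1/\Delta_\even},\qquad y_\odd=(1+\lam_\odd)^{1/\Delta_\odd},\qquad h=(\log\lam_\even,\log\lam_\odd).
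\]
When convenient we regard all quantities as functions of $h$. Throughout, $u$ is an even vertex and $v$ is an odd vertex.

Polynomial growth is used only through the fact that $|\partial B_n|/|B_n|\to0$ for balls about any vertex. This follows from two known results. A graph of polynomial growth with finitely many vertex orbits satisfies $cn^d\le|B_n|\le Cn^d$ for some $c,C,d$~\cite[Section~5]{Woess}. In a graph where $|B_{2n}|/|B_n|$ is uniformly bounded, $|B_{n+1}\setminus B_n|=O(n^{-a}|B_n|)$ for some $a>0$~\cite[Theorem~4]{Tessera}.

\begin{lemma}\label{lem:free}
The free energy exists, and
\begin{equation}\label{eq:f}
f_G=\log y_\even+\frac{\phi_\odd}{\Delta_\odd}=\log y_\odd+\frac{\phi_\even}{\Delta_\even}.
\end{equation}
For $x\in\{\even,\odd\}$, the vector $m^x(h)=\bigl(\mu^x(u\in I)/\Delta_\even,\ \mu^x(v\in I)/\Delta_\odd\bigr)$ satisfies
\begin{equation}\label{eq:subgrad}
f_G(h')\ge f_G(h)+\langle m^x(h),h'-h\rangle\qquad\text{for all }h'.
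\end{equation}
\end{lemma}

\begin{proof}
Let $W$ be a ball, let $T=W\cap V_\even$, and let $S$ be the set of odd vertices of $W$ not incident to $\partial W$. In this proof implied constants may depend on the activities. Deleting a vertex changes $\log Z$ by $O(1)$, and each vertex of $\partial_2S$ is incident to $\partial W$. By~\eqref{eq:ZXi} and Proposition~\ref{prop:volume},
\[
\log Z(W)=|T|\log(1+\lam_\even)+|S|\phi_\odd+O(|\partial W|).
\]
Both $\Delta_\even|T|$ and $\Delta_\odd|S|$ equal $|E(W)|+O(|\partial W|)$. This proves the first formula in~\eqref{eq:f}, and exchanging parities proves the second.

Let $F=\langle h'-h,(|I\cap W\cap V_\even|,|I\cap W\cap V_\odd|)\rangle$. Under $\mu^x$ at $h$, the conditional expectation of $\exp F$ given $I\setminus W$ is $Z_{h'}(W')/Z_h(W')$, where $W'$ is $W$ with at most $|\partial W|$ vertices deleted. By Jensen's inequality,
\[
\mu^x[F]\le\log Z_{h'}(W)-\log Z_h(W)+O(|\partial W|).
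\]
Divide by $|E(W)|$ and let $W\uparrow V$ to get~\eqref{eq:subgrad}.
\end{proof}

Adding two instances of~\eqref{eq:subgrad} shows that
\begin{equation}\label{eq:cross}
\mu^\odd_{\lam_\even,t}(v\in I)\le p_\odd(\lam_\even,t')\qquad\text{for }t<t'.
\end{equation}

\begin{lemma}\label{lem:unique}
If $p_\odd$ or $p_\even$ is continuous on an open set of activities, then on that set the Gibbs measure is unique and $f_G$ is continuously differentiable.
\end{lemma}

\begin{proof}
By symmetry we may assume $p_\odd$ is continuous. Then~\eqref{eq:cross} gives $\mu^\odd(v\in I)\le p_\odd$. Let $\mu$ be any Gibbs measure. Condition on $I$ outside a large finite set and apply Lemma~\ref{lem:mono}. This shows that the law of $I\cap V_\odd$ under $\mu$ dominates its law under $\mu^\even$, and that the law of $I\cap V_\even$ under $\mu$ dominates its law under $\mu^\odd$. Hence
\[
p_\odd\le\mu(v\in I)=\frac{\lam_\odd}{1+\lam_\odd}\,\mu(I\cap N(v)=\emptyset)\le\mu^\odd(v\in I)\le p_\odd .
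\]
Stochastically ordered laws with equal one-vertex marginals coincide, and the law of $I\cap V_\odd$ determines a Gibbs measure. Thus $\mu=\mu^\even$.

As $h'\to h$, weak limit points of Gibbs measures at $h'$ are Gibbs measures at $h$. By compactness and uniqueness, $m^\even(h')\to m^\even(h)$. Finally,~\eqref{eq:subgrad} gives
\[
\langle m^\even(h),h'-h\rangle\le f_G(h')-f_G(h)\le\langle m^\even(h'),h'-h\rangle,
\]
so $f_G$ has the continuous gradient $m^\even$.
\end{proof}

Let $\Omega$ be the open set of activities with $y_\even>16K$. On $\Omega$ put $\delta=4K/y_\even<\frac14$, and define
\[
\Omega_\even=\Omega\cap\{p_\odd\le\tfrac12\},\qquad \Omega_\odd=\Omega\cap\{p_\even\le\tfrac12\}.
\]
These sets cover $\Omega$ by~\eqref{eq:half}. They are closed in $\Omega$, because $p_\odd$ and $p_\even$ are suprema of continuous functions. By~\eqref{eq:f} and the bounds on $\phi$,
\begin{equation}\label{eq:yy}
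y_\odd\le2y_\even\ \text{ on }\Omega_\even,\qquad y_\even\le2y_\odd\ \text{ on }\Omega_\odd.
\end{equation}

\begin{lemma}\label{lem:stable}
On $\Omega_\even$, every odd droplet satisfies $q(A)\le(\delta/K)^{|\partial A|}$, and the restriction of $p_\odd$ to $\Omega_\even$ is continuous. The same holds on $\Omega_\odd$ for even droplets and $p_\even$.
\end{lemma}

\begin{proof}
Work on $\Omega_\even$, with the notation of Section~\ref{sec:weights}, and let $k=\Delta_\odd|S|$ be the number of edges inside $A$. Then $\Delta_\even|T^\circ|\le k$ and $\Delta_\even|T|=k+|\partial A|$. So~\eqref{eq:q} gives
\[
\log q(A)\le|\partial A|\log\frac2{y_\even}+k\Bigl(\log y_\odd+\frac{\phi_\even}{\Delta_\even}-\log y_\even-\frac{\phi_\odd}{\Delta_\odd}\Bigr).
\]
The last bracket vanishes by~\eqref{eq:f}, so $q(A)\le(2/y_\even)^{|\partial A|}$. On $\Omega_\odd$, the same computation and~\eqref{eq:yy} bound the weight of an even droplet by $(2/y_\odd)^{|\partial A|}\le(4/y_\even)^{|\partial A|}$. This proves both weight bounds.

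We prove continuity on $\Omega_\even$; the other case is identical. Let $W\subset W'$ be odd droplets containing $v$, with odd parts $\Lam\subset\Lam'$. Let $Y\subset\Lam$ contain $v$, with $\ov Y$ connected. The event that $v\in X$ and $C_v=\ov Y$ is $\{X\cap N(N(Y))=Y\}$. Its probability under $\nu_{\Lam'}$ is
\[
w(Y)\,\nu_{\Lam'}\bigl(X\cap N(N(Y))=\emptyset\bigr),
\]
which by Lemma~\ref{lem:mono} is at most its probability under $\nu_\Lam$. Summing over $Y$ gives $\nu_{\Lam'}(v\in X,\ C_v\subset W)\le\nu_\Lam(v\in X)$. Bound the case $C_v\not\subset W$ by~\eqref{eq:peierls} and let $W'\uparrow V$ to obtain
\[
0\le p_\odd-\nu_\Lam(v\in X)\le\sum_{\substack{\text{droplets }A\ni v\\ A\not\subset W}}(4K)^{-|\partial A|}.
\]
The right side is the tail of a convergent series that does not depend on the activities. Letting $W\uparrow V$ shows that $p_\odd$ is a uniform limit of continuous functions on $\Omega_\even$.
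\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:biregular}]
The existence of $f_G$ is part of Lemma~\ref{lem:free}. Fix $\lam_\even\ge(32D^2)^\Delta$, so that the half-line $L=\{\lam_\even\}\times(0,\infty)$ lies in $\Omega$. Points of $L$ with $\lam_\odd\le1$ lie in $\Omega_\even$. By~\eqref{eq:yy}, points with $\lam_\odd$ large do not, so they lie in $\Omega_\odd$. Since $L$ is connected, it contains a point $(\lam_\even,t)$ of $\Omega_\even\cap\Omega_\odd$.

At any such point, $1+t\ge y_\odd\ge y_\even/2>8$. Lemmas~\ref{lem:stable} and~\ref{lem:union} give
\[
p_\even,\,p_\odd\le\frac{4\delta}3\le\frac13,\qquad \mu^\odd(v\in I)\ge\frac23\cdot\frac t{1+t}>\frac12 .
\]
Hence $\mu^\even\ne\mu^\odd$ and $m^\even\ne m^\odd$. By~\eqref{eq:subgrad}, $f_G$ is not differentiable there. By~\eqref{eq:cross}, no point $(\lam_\even,t')$ with $t'>t$ lies in $\Omega_\even$. So $t$ is unique, and we set $\lam_{\odd,c}=t$. This proves item~2.

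Every other point of $L$ lies outside one of the closed sets $\Omega_\even,\Omega_\odd$, and hence in the interior of the other. Lemmas~\ref{lem:stable} and~\ref{lem:unique} give item~1.

At $(\lam_\even,\lam_{\odd,c})$ we have $\phi_\even,\phi_\odd=O(\delta)$, so $\log y_\odd-\log y_\even=O(\delta)$ by~\eqref{eq:f}. Also $1/\lam_\even$ and $1/\lam_{\odd,c}$ are $O(\delta)$. Therefore $\log\lam_{\odd,c}=\frac{\Delta_\odd}{\Delta_\even}\log\lam_\even+O(\Delta\delta)$. Since $\delta\le8D^2\lam_\even^{-1/\Delta}$, this is item~3.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{ABMP} S.~Adams, R.~Brice\~no, B.~Marcus and R.~Pavlov. Representation and poly-time approximation for pressure of $\Z^2$ lattice models in the non-uniqueness region. arXiv:1508.06590, 2015.

\bibitem{Alpeev} A.~Alpeev. Random ordering formula for sofic and Rokhlin entropy of Gibbs measures. arXiv:1705.08559, 2017.

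\bibitem{AP} T.~Austin and M.~Podder. Gibbs measures over locally tree-like graphs and percolative entropy over infinite regular trees. arXiv:1705.03589, 2017.

\bibitem{BB} E.~Babson and I.~Benjamini. Cut sets and normed cohomology with applications to percolation. \emph{Proc. Amer. Math. Soc.} 127, 1999.

\bibitem{vdBS} J.~van den Berg and J.~E. Steif. Percolation and the hard-core lattice gas model. \emph{Stochastic Process. Appl.} 49, 1994.

\bibitem{BK} M.~Biskup and R.~Koteck\'y. Forbidden gap argument for phase transitions proved by means of chessboard estimates. \emph{Comm. Math. Phys.} 264, 2006.

\bibitem{Briceno} R.~Brice\~no. Kieffer--Pinsker type formulas for Gibbs measures on sofic groups. arXiv:2108.06053, 2021.

\bibitem{CHP} S.~Cannon, T.~Helmuth and W.~Perkins. Pirogov--Sinai theory beyond lattices. arXiv:2411.07809, 2024.

\bibitem{Dobrushin} R.~L. Dobrushin. The problem of uniqueness of a Gibbsian random field and the problem of phase transitions. \emph{Funct. Anal. Appl.} 2, 1968.

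\bibitem{DCGRSY} H.~Duminil-Copin, S.~Goswami, A.~Raoufi, F.~Severo and A.~Yadin. Existence of phase transition for percolation using the Gaussian free field. \emph{Duke Math. J.} 169, 2020.

\bibitem{EST} P.~Easo, F.~Severo and V.~Tassion. Counting minimal cutsets and $p_c<1$. arXiv:2412.04539, 2024.

\bibitem{FKG} C.~M. Fortuin, P.~W. Kasteleyn and J.~Ginibre. Correlation inequalities on some partially ordered sets. \emph{Comm. Math. Phys.} 22, 1971.

\bibitem{GK} D.~Gamarnik and D.~Katz. Sequential cavity method for computing free energy and surface pressure. \emph{J. Stat. Phys.} 137, 2009.

\bibitem{HP} D.~Hadas and R.~Peled. On the critical fugacity of the hard-core model on regular bipartite graphs. arXiv:2603.27144, 2026.

\bibitem{JKP} M.~Jenssen, P.~Keevash and W.~Perkins. Algorithms for \#BIS-hard problems on expander graphs. \emph{SIAM J. Comput.} 49, 2020.

\bibitem{Kieffer} J.~C. Kieffer. A generalized Shannon--McMillan theorem for the action of an amenable group on a probability space. \emph{Ann. Probab.} 3, 1975.

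\bibitem{KS} R.~Koteck\'y and S.~B. Shlosman. First-order phase transitions in large entropy lattice models. \emph{Comm. Math. Phys.} 83, 1982.

\bibitem{Narang} I.~Narang. The C-3PO framework: algorithms for \#BIS-hard problems on graphs with low threshold rank or high girth. arXiv:2610.42011, 2026.

\bibitem{Peierls} R.~Peierls. On Ising's model of ferromagnetism. \emph{Proc. Cambridge Philos. Soc.} 32, 1936.

\bibitem{Shapley} L.~S. Shapley. Cores of convex games. \emph{Internat. J. Game Theory} 1, 1971.

\bibitem{Tessera} R.~Tessera. Volume of spheres in doubling metric measured spaces and in groups of polynomial growth. \emph{Bull. Soc. Math. France} 135, 2007.

\bibitem{Timar07} \'A.~Tim\'ar. Cutsets in infinite graphs. \emph{Combin. Probab. Comput.} 16, 2007.

\bibitem{Timar13} \'A.~Tim\'ar. Boundary-connectivity via graph theory. \emph{Proc. Amer. Math. Soc.} 141, 2013.

\bibitem{Woess} W.~Woess. \emph{Random Walks on Infinite Graphs and Groups}. Cambridge University Press, 2000.

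\end{thebibliography}

\end{document}
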